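# CVaR is the optimal tractable approximation of a Wasserstein chance constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kuhn and Wiesemann showed that the worst-case CVaR approximation of a Wasserstein chance constraint is the best member of a one-parameter family of convex approximations. We show that, unless P = NP, its guarantee is the best among all polynomial-time algorithms. For every distribution of safety margins that the chance constraint accepts and CVaR rejects, it is NP-hard to compete with decisions that have this distribution. Unconditionally, a mixed-integer convex formulation needs a number of integer variables linear in the sample size to accept such a distribution. Finally, for an individual Euclidean constraint, we determine up to an absolute constant the exponent in the number of convex pieces needed to lose at most $\delta$ in the Wasserstein radius.

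## 1. Setting and known results

Let $X$ be a polytope, $\varepsilon\in(0,1)$ and $\theta>0$. We study
$$Z^*=\min\{c^\top x:\ x\in X,\ \ \mathbb P[\xi\in S(x)]\ge 1-\varepsilon\ \text{ for all }\mathbb P\in\mathcal F(\theta)\}.\tag{1}$$
Here $\mathcal F(\theta)$ is the type-1 Wasserstein ball of radius $\theta$ around the empirical distribution of $\xi_1,\dots,\xi_N\in\mathbb R^K$. The ground norm is an $\ell_p$ norm, with dual norm $\|\cdot\|_*$.

As in [1], there are two types of constraint. For each, $d_i(x)$ denotes the signed safety margin of sample $i$.

* **Individual.** $S(x)=\{\xi:a(x)^\top\xi+a_0(x)>0\}$, where $a,a_0$ are affine and $a\ne0$ on $X$. Put $d_i(x)=(a(x)^\top\xi_i+a_0(x))/\|a(x)\|_*$.
* **Joint, with right-hand side uncertainty.** $S(x)=\{\xi:b_m^\top\xi+h_m(x)>0\ \forall m\}$, where $h_m$ is affine and $b_m\neq0$. Put $d_i(x)=\min_m(b_m^\top\xi_i+h_m(x))/\|b_m\|_*$.

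For a vector $v\in\mathbb R^n$ with sorted entries $v_{(1)}\le\dots\le v_{(n)}$, let $q_v(t)=v_{(\lceil tn\rceil)}$ for $0<t\le1$. Define
$$C(v)=\int_0^\varepsilon q_v(t)\,dt,\qquad R(v)=C(v^+)=\int_0^\varepsilon q_v(t)^+\,dt .$$
We use two known equivalences.

* A point $x\in X$ is feasible in (1) if and only if $R(d(x))\ge\theta$ ([2, 3]; see [1, Theorem 1]).
* It satisfies the worst-case CVaR constraint if and only if $C(d(x))\ge\theta$ [1, Propositions 7 and 12]. In the joint case the scaling factors are proportional to $1/\|b_m\|_*$.

Write $Z_{\rm CVaR}$ for the optimal value under the CVaR constraint. This is the value of a linear or conic program.

**Optimality of CVaR.** For slopes $\kappa\in[0,1]^N$, Chen, Kuhn and Wiesemann [1] consider the convex inner approximation
$$F_\kappa(\theta)=\{x\in X:C(\kappa\circ d(x))\ge\theta\},$$
where $\circ$ is the entrywise product. They prove that some $\kappa$, which is hard to find, attains $Z^*$. Their central result is that CVaR, the case $\kappa=\mathbf 1$, is best among the *uniform* slopes $\kappa=t\mathbf 1$. They also show that CVaR, Bonferroni and ALSO-X are incomparable instance by instance.

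The classical optimality results also concern restricted classes. CVaR is best among bounds obtained from convex majorants of the indicator function [4]. It is also best among law-invariant convex risk measures on an atomless space [5, §4.5].

**Later methods.** Recent work has aimed at beating CVaR.

* ALSO-X# is never worse than CVaR [6].
* For finite-scenario chance constraints, scenario-wise scaled CVaR is exact under mild conditions, but the best scaling is NP-hard to compute [7].
* The sequential convex method of [8] is no worse than CVaR after one suitably initialized iteration, and is incomparable with ALSO-X#.

**Hardness.** Xie and Ahmed [9] rule out constant-factor approximations for chance constrained programs, and prove NP-hardness of the Wasserstein version.

These results do not locate the boundary between what can and what cannot be guaranteed efficiently. We show that this boundary is exactly the CVaR constraint.

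## 2. New results

### 2.1 Optimality among all polynomial-time algorithms

Feasibility depends only on the distribution of the margins, so we describe guarantees in those terms.

A *profile* is a vector $v\in\mathbb Q^n$, where $n$ is unrelated to $N$. It is *safe* if $R(v)\ge\theta$. A decision $x$ *meets* $v$ if $q_{d(x)}\ge q_v$ pointwise.

An algorithm is *safe* if it always either returns a feasible point of (1) or reports failure. It *covers* $v$ if, whenever some $x^0\in X$ meets $v$, it returns a point of cost at most $c^\top x^0$. An exact method covers every safe profile. The CVaR program covers every profile with $C(v)\ge\theta$.

**Theorem 1.** Fix $p\in[1,\infty]$, rational $\varepsilon\in(0,1)$ and $\theta>0$, and $\delta\in(0,1)$. Fix **any** profile $v$ with $C(v)<\theta\le R(v)$, and either constraint type. Consider rational instances of (1) whose costs are nonnegative on $X$ and that satisfy $1-\delta\le Z_{\rm CVaR}\le1$. It is NP-hard to distinguish the following cases.

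* **Yes:** some $x\in X$ of cost $0$ meets $v$. In particular, $Z^*=0$.
* **No:** $Z^*\ge1-\delta$.

Each of the following variants also holds, separately.

(a) One may take $\delta=(\log N)^{-\nu}$ for any fixed $\nu>0$.

(b) If $\varepsilon<1/3$, one may require $X$ to be a unit cube.

(c) For joint constraints, one may require the norms of the samples to be bounded by a constant. Alternatively, for $p=2$, one may require $K=2$.

**Corollary 2.** Suppose P ≠ NP. For fixed $p,\varepsilon,\theta$ as above and either constraint type:

1. Every safe profile covered by some safe polynomial-time algorithm is covered by CVaR.
2. For no $\mu>0$ does a safe polynomial-time algorithm achieve cost at most $Z_{\rm CVaR}-\mu(Z_{\rm CVaR}-Z^*)$ on all instances with $Z_{\rm CVaR}<\infty$.

In terms of coverage, CVaR therefore dominates every polynomial-time implementation of Bonferroni, ALSO-X and the methods of [6–8], however their parameters are tuned. The corollary concerns guarantees. Those methods can still do better on particular instances or structured classes.

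The same construction gives two further sharp thresholds.

**Theorem 3.** Fix $p$ and a rational $\varepsilon\in(0,1)$.

(a) *Largest radius.* Fix rational $\alpha,\beta>0$. Consider joint instances whose margins lie in $[-\alpha,\beta]$ throughout $X$, and put
$$\theta^*=\max_{x\in X}R(d(x)),\qquad\varphi(t)=\big((1+\alpha/\beta)t-\varepsilon\alpha\big)^+.$$
Every maximizer $x$ of $C(d(x))$ satisfies $R(d(x))\ge\varphi(\theta^*)$. For every rational $t\in(0,\varepsilon\beta)$ and every $0<\delta<t-\varphi(t)$, it is NP-hard to distinguish $\theta^*\ge t$ from $\theta^*\le\varphi(t)+\delta$.

(b) *Classical chance constraints.* Let $v$ be a profile with $C(v)<0$ and with at most an $\varepsilon$ fraction of nonpositive entries. For either constraint type, it is NP-hard to distinguish "some $x\in X$ meets $v$" from "every $x\in X$ has more than $\varepsilon N$ negative margins".

The threshold $0$ in (b) is sharp. If $C(v)>0$ and some $x$ meets $v$, then the CVaR program with radius $C(v)$ is feasible, and its solutions satisfy the classical chance constraint.

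### 2.2 Unconditional optimality without uniform slopes

A *safe rule* is a set $W\subseteq\{w\in\mathbb R^N:R(w)\ge\theta\}$, used through the constraint $d(x)\in W$. Each $F_\kappa$ comes from a convex safe rule. Moreover, Lemma 6 below gives an instance with $d(x)=x$ on any box. On that instance *every* inner approximation is a safe rule.

**Theorem 4.** Let $W$ be a safe rule.

(a) Suppose $W$ is convex. Then $W\subseteq\{C\ge\theta\}$ if $(\theta/\varepsilon)\mathbf 1\in W$. The same holds if $W$ is permutation invariant and $\varepsilon N$ is an integer.

(b) Let $k=\varepsilon N$ be an integer, and let $v\in\mathbb R^N$ satisfy $C(v)<\theta\le R(v)$. Put
$$\gamma=\theta-C(v)^+,\qquad D=v_{(k)}-v_{(1)},\qquad \Phi=\frac{\gamma^2N}{\varepsilon D^2}.$$
Let $f$ be the fraction of coordinate permutations that map $v$ into $W$.

* If $W$ is a union of $m$ convex sets, then $f\le m\,e^{-2\Phi}$.
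* If $W=\{w:\exists y\in\mathbb R^{l},\ z\in\mathbb Z^r\text{ with }(w,y,z)\in U\}$ for a convex set $U$, then $f\le\lceil(\varepsilon D/\gamma)^2\rceil^{r}e^{-\Phi/2}$.

Part (a) is an elementary finite-sample analogue of the result in [5]. It already replaces the uniform slopes of [1] by all symmetric convex rules.

Part (b) needs no symmetry. Fix a safe margin distribution that CVaR rejects, and let $N$ grow. Accepting even half of its arrangements requires $\Omega(N)$ integer variables, regardless of the number of continuous variables. The exact formulations in [2, 3] use $N$ binary variables, so this order is optimal.

### 2.3 How many convex programs it takes to beat CVaR

Let $F(\theta)$ be the feasible set of (1). Let $\bar\xi$ be the sample mean, and let $V=\frac1N\sum_i\|\xi_i-\bar\xi\|_2^2$.

**Theorem 5.** Consider individual constraints with $p=2$. For $\delta>0$ put $s=\varepsilon V/\delta^2$.

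(a) There is an explicit family $\mathcal K\subseteq\{0,1\}^N$, depending only on the samples, $\varepsilon$ and $\delta$, such that $\mathbf 1\in\mathcal K$, $|\mathcal K|\le(N+1)25^{s}$, and
$$F(\theta+\delta)\subseteq\bigcup_{\kappa\in\mathcal K}F_\kappa(\theta)\subseteq F(\theta)\qquad\text{for all }\theta>0.$$

(b) For every rational $\varepsilon\in(0,1)$ there are instances with $\theta=\delta=\varepsilon/6$ and arbitrarily large $s$ that have the following property. Every family of convex sets whose union lies between $F(\theta+\delta)$ and $F(\theta)$ has at least $e^{s/5184}$ members.

Thus $(N+1)25^s$ second-order cone programs yield a feasible point that is at least as good as both the CVaR solution and the exact optimum at radius $\theta+\delta$. For fixed $s$, this replaces the $2^N$ binary slope vectors of [1] by $O(N)$ of them, in any dimension.

## 3. Preliminaries

For $w\in\mathbb R^N$,
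$$C(w)=\min\Big\{\tfrac1N\textstyle\sum_i\lambda_iw_i:\ \lambda\in[0,1]^N,\ \sum_i\lambda_i=\varepsilon N\Big\}.$$
Hence $C$ is monotone, concave and positively homogeneous, and $C(w+t\mathbf 1)=C(w)+\varepsilon t$. For any set $I$ of exactly $\varepsilon N$ indices,
$$C(w)\le\varepsilon\operatorname*{avg}_{i\in I}w_i,\qquad R(w)\le\varepsilon\operatorname*{avg}_{i\in I}w_i^+.\tag{2}$$
Since $\frac1N\sum_i\lambda_i^2\le\varepsilon$, Cauchy–Schwarz gives
$$|C(w)-C(w')|\le\sqrt\varepsilon\,\Big(\tfrac1N\textstyle\sum_i(w_i-w_i')^2\Big)^{1/2}.\tag{3}$$

The next lemma realizes any affine map as a vector of margins.

**Lemma 6.** Let $g:X\to[-H,H]^N$ be a rational affine map, and let $H,\tau>0$ be rational. For any fixed $p$, one can construct in polynomial time

* a joint constraint with $d(x)=g(x)$ on $X$, and
* an individual constraint with $g(x)\le d(x)\le g(x)+\tau\mathbf 1$ on $X$.

The joint constraint can be chosen with samples of norm $2H$. For $p=2$ it can instead be chosen with $K=2$.

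*Proof.* For the joint constraint take $\xi_i=-2He_i\in\mathbb R^N$, $b_m=e_m$ and $h_m=2H+g_m$. The slack of sample $i$ in condition $m$ equals $g_i$ if $m=i$. Otherwise it equals $2H+g_m\ge H\ge g_i$. So $d_i=g_i$.

For $K=p=2$, use the distinct rational unit vectors $b_m=(m^2-1,2m)/(m^2+1)$, $m=1,\dots,N$. Put $\xi_i=-\Lambda b_i$ and $h_m=\Lambda+g_m$, where $\Lambda(1-b_m^\top b_i)\ge2H$ for all $m\ne i$. The same argument applies.

For the individual constraint, use coordinates $0,\dots,N$ and put
$$\lambda=\frac{\tau}{2NH(H+\tau)},\qquad \xi_i=e_i/\lambda,\qquad a(x)=(1,\lambda g(x)),\qquad a_0=\tau/2.$$
Then $1\le\|a(x)\|_*\le1+\lambda NH$ and $d_i=(g_i+\tau/2)/\|a(x)\|_*$. Therefore
$$|d_i-g_i-\tau/2|\le(H+\tau)\lambda NH=\tau/2.\qquad∎$$

## 4. Hardness

### 4.1 A profile is hard to distinguish from its tail average

A *Label Cover* instance consists of a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge $e=(u,w)$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of $u$ to the label of $w$. The *value* is the largest fraction of edges satisfied by one labeling.

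For every constant $\eta>0$, it is NP-hard to distinguish value $1$ from value at most $\eta$. This follows from the PCP theorem and parallel repetition [10]. Dinur and Steurer [11, §1.1] prove the same for $\eta=(\log M)^{-\nu}$ with any fixed $\nu$, where $M$ is the instance size and $|\Sigma|\le M$.

If the edges carry probability weights $\omega_e$, we replace $e$ by $\lfloor2|E|\omega_e\rfloor$ unweighted copies. This preserves value $1$ and at most doubles the value.

Encoding such games as nonconvex optimization over polytopes goes back to Feige and Lovász [12] and Bellare and Rogaway [13]. We combine that idea with standard pairwise independent hashing to prescribe the whole distribution of the coordinates.

**Lemma 7.** Fix a profile $v$ and a rational $\varepsilon\in(0,1)$. Put $\bar v=C(v)/\varepsilon$ and $D_0=\max v-\min v$. Given a Label Cover instance and $\eta>0$, one can construct the following in time polynomial in the instance size and $1/\eta$:

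* a nonempty polytope $Q=\{y\in[0,1]^L:By=b\}$, with $B$ and $b$ integral;
* a rational affine map $\ell:\mathbb R^L\to\mathbb R^N$ with $\ell(Q)\subseteq[\min v,\max v]^N$;
* a set $I$ of exactly $\varepsilon N$ indices.

They have three properties.

1. For every $y\in Q$, the entries of $\ell(y)$ indexed by $I$ are its $\varepsilon N$ smallest, and their average is $\bar v$.
2. If the value is $1$, then $q_{\ell(y)}=q_v$ for some $y\in Q$.
3. If the value is at most $\eta$, then $\operatorname{avg}_{i\in I}(\ell_i(y)-\bar v)^2\le D_0^2\eta$ for every $y\in Q$.

*Proof.* Let $Q$ consist of all families $y=(y_u)$ of probability vectors on $\Sigma$, one for each vertex, such that
$$y_{w,a'}=\sum_{a:\,\pi_e(a)=a'}y_{u,a}\qquad\text{for all }e=(u,w)\in E,\ a'\in\Sigma.$$
A labeling that satisfies every edge gives a $0/1$ point of $Q$.

Given $y\in Q$, label the vertices independently according to the $y_u$. Edge $(u,w)$ is then satisfied with probability $\|y_w\|_2^2$. So if the value is at most $\eta$,
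$$\operatorname*{avg}_{(u,w)\in E}\|y_w\|_2^2\le\eta\qquad\text{for all }y\in Q.\tag{4}$$

Linear programming decides whether $Q$ is empty. If it is, the value is not $1$. In that case replace the graph by a single edge, and replace $Q$ by the single point whose two probability vectors are uniform on $\lceil1/\eta\rceil$ labels. Then (4) still holds.

Repeating all entries of $v$ equally often does not change $q_v$. We may therefore assume that $k=\varepsilon n$ is an integer and $v_1\le\dots\le v_n$. Then $\bar v$ is the average of $v_1,\dots,v_k$.

Encode the labels as distinct strings $a\in\{0,1\}^r$, where $r=\lceil\log_2|\Sigma|\rceil$. Identify $\mathbb Z_k$ with $\{1,\dots,k\}$. For $h\in\mathbb Z_k^{r+1}$, put
$$h(a)=h_0+\textstyle\sum_{j=1}^r h_ja_j\in\mathbb Z_k.$$
Let $h$ be uniformly random and let $a\ne a'$. The difference $h(a)-h(a')$ has a coefficient $\pm1$, so it is uniform. It is also independent of $h_0$. Thus the values $h(a)$ are uniform and pairwise independent.

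Let $I=E\times\mathbb Z_k^{r+1}$. For $e=(u,w)$ define
$$\ell_{e,h}(y)=\sum_{a\in\Sigma}y_{w,a}\,v_{h(a)}.$$
For each $j>k$, append $|E|k^r$ constant coordinates equal to $v_j$. Then $N=n|E|k^r$ and $|I|=\varepsilon N$. Since $n$ and $k$ are constants, $N$ is polynomially bounded.

For $y\in Q$, each $\ell_{e,h}(y)$ lies in $[v_1,v_k]$, and its mean over $h$ is $\bar v$. This proves property 1.

At a $0/1$ point, $\ell_{e,h}(y)=v_{h(a)}$, where $a$ is the label of $w$. Every index $j\le k$ occurs as $h(a)$ for exactly $|E|k^r$ pairs $(e,h)$. This proves property 2.

By pairwise independence, the variance of $\ell_{e,h}(y)$ over $h$ is at most $D_0^2\|y_w\|_2^2$. Averaging over $e$ and using (4) proves property 3. ∎

### 4.2 Proof of Theorem 1

We may decrease $\delta$ to make it rational. Put
$$\Delta=\theta/\varepsilon-\bar v>0,\qquad\tau=\tfrac14\min\{\theta/\varepsilon,\ \Delta\delta\},\qquad\eta=(\tau/D_0)^2.$$
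Here $D_0>0$, because $C(v)<\theta\le R(v)$ forces $v$ to have entries of both signs.

Apply Lemma 7. Let $X=Q\times[0,1]$, and let the cost of $(y,z)$ be $z$. Apply Lemma 6 to
$$g(y,z)=\ell(y)+\Delta z\,\mathbf 1 .$$
The analysis uses only two facts about the resulting instance.

* **(A)** $d\ge g$ on $Q\times[0,1]$.
* **(B)** For every feasible $(y,z)$ there is $y'\in Q$ with $d_i(y,z)\le\ell_i(y')+\Delta z+2\tau$ for all $i\in I$.

Both follow from Lemma 6, with $y'=y$.

*The CVaR value.* For $y\in Q$, fact (A) and property 1 give $C(d(y,1))\ge\varepsilon(\bar v+\Delta)=\theta$. Hence $Z_{\rm CVaR}\le1$.

A CVaR-feasible point $(y,z)$ is feasible. So (B), (2) and property 1 give $\theta/\varepsilon\le\bar v+\Delta z+2\tau$. Hence $z\ge1-\delta/2$, and $Z_{\rm CVaR}\ge1-\delta$.

*Value $1$.* By property 2 and (A), some point $(y,0)$ meets $v$.

*Value at most $\eta$.* Suppose $(y,z)$ is feasible and $z\le1-\delta$. By (2), (B), property 3 and Cauchy–Schwarz,
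$$\begin{aligned}
\frac\theta\varepsilon\le\operatorname*{avg}_{i\in I}d_i(y,z)^+
&\le(\bar v+\Delta z)^++\operatorname*{avg}_{i\in I}|\ell_i(y')-\bar v|+2\tau\\
&\le\Big(\frac\theta\varepsilon-\Delta\delta\Big)^++3\tau=\frac\theta\varepsilon-\tau.
\end{aligned}$$
This is a contradiction, so $Z^*\ge1-\delta$. The main statement is proved.

**Variant (a).** We may assume that $\nu$ is an integer. For a Label Cover instance of size $M$, run the reduction with $\delta_0=\lceil\log M\rceil^{-\nu-1}$. It needs $\eta=\Theta(\delta_0^2)$, which [11] supplies. Since $N$ is polynomially bounded in $M$, we have $\delta_0\le(\log N)^{-\nu}$ for large $M$.

**Variant (c).** On $X$ we have $|g_i|\le\max_j|v_j|+\Delta$, which is a constant. Use the corresponding constructions in Lemma 6.

**Variant (b).** We let the chance constraint itself enforce $By=b$. To do so we encode the residuals as a polynomial, a device also used in [14]. Let $B$ have $J$ rows, and put
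$$P_y(t)=\sum_{j=1}^J(By-b)_j\,t^{j-1},\qquad T=\Big\lceil\frac{J(1-\varepsilon)}{1-3\varepsilon}\Big\rceil .$$
Take $X=[0,1]^{L+1}$, and let $H$ bound all $|g_i|+\tau$ on $X$.

Replace each coordinate $g_i$ by $2T$ copies, indexed by $(t,\pm)$ with $t=1,\dots,T$. For $i\notin I$, add $\pm\Lambda P_y(t)$ to copy $(t,\pm)$, where $\Lambda$ is chosen below. Leave the copies of $i\in I$ unchanged; they form the new set $I$. Apply Lemma 6 to this map on the cube.

The added terms vanish for $y\in Q$. So (A) and properties 1–3 hold for the replicated coordinates. It remains to prove (B).

Let $(y,z)$ be feasible. Since $R(d(y,z))>0$, fewer than an $\varepsilon$ fraction of the margins are negative. Let $T'$ be the number of $t\in\{1,\dots,T\}$ with $\Lambda|P_y(t)|>H$. At least a fraction $(1-\varepsilon)T'/(2T)$ of the margins are negative. Therefore
$$T-T'>T\,\frac{1-3\varepsilon}{1-\varepsilon}\ge J.$$
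So $|P_y|\le H/\Lambda$ at $J$ distinct integers in $[1,T]$. The Lagrange basis polynomials for these nodes have coefficients of absolute value at most $(T+1)^{J}$. It follows that
$$\|By-b\|_\infty\le J(T+1)^JH/\Lambda .$$

We now use Hoffman's bound in the form given in [15]. Let $A$ be an integral matrix with $L$ columns whose subdeterminants are at most $\Gamma$ in absolute value. If $Ay\le b_1$ and the system $Ay'\le b_2$ is feasible, then that system has a solution with $\|y-y'\|_\infty\le L\Gamma\|b_1-b_2\|_\infty$.

Apply this to the inequalities describing $Q$, with $\Gamma=L!\,(1+\max_{i,j}|B_{ij}|)^L$. We obtain $y'\in Q$ with $\|y-y'\|_\infty\le L\Gamma\|By-b\|_\infty$. Hence a number $\Lambda$ of polynomial bit length, independent of $y$, ensures that $|\ell_i(y)-\ell_i(y')|\le\tau$ for all $i$. Together with the upper bound in Lemma 6, this gives (B). ∎

### 4.3 Proofs of Corollary 2 and Theorem 3

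*Corollary 2.* Suppose a safe algorithm covers a safe profile $v$ with $C(v)<\theta$. On Yes instances of Theorem 1 it returns a point of cost $0$. On No instances it cannot. This proves part 1.

For part 2, we may assume $\mu\le1$. Use the profile with mass $\varepsilon/2$ at $-2\theta/\varepsilon$ and the remaining mass at $2\theta/\varepsilon$. It has $C=0$ and $R=\theta$. Choose $\delta<\mu$. On Yes instances the algorithm returns cost at most $1-\mu<1-\delta$, which is impossible on No instances. ∎

*Theorem 3(a).* For $w\in[-\alpha,\beta]$ we have $w\ge(1+\alpha/\beta)w^+-\alpha$. Integrating over the lower $\varepsilon$-tail gives
$$C(d(x))\ge(1+\alpha/\beta)R(d(x))-\varepsilon\alpha.$$
Maximize over $x$ and use $R\ge C^+$. This proves the guarantee.

For hardness, let $v$ have mass $\varepsilon-t/\beta$ at $-\alpha$ and the remaining mass at $\beta$. Then $R(v)=t$ and $C(v)^+=\varphi(t)$. Use Lemmas 7 and 6 with $X=Q$ and $d=\ell$. Value $1$ gives $\theta^*\ge t$. Value at most $\eta$ gives $\theta^*\le\varphi(t)+\varepsilon D_0\sqrt\eta$, by (2) and property 3. Take $\eta$ small enough. ∎

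*Theorem 3(b).* By continuity, there is a rational $\varepsilon'\in(\varepsilon,1)$ with $\bar v:=\frac1{\varepsilon'}\int_0^{\varepsilon'}q_v<0$. Apply Lemma 7 with $\varepsilon'$. Then apply Lemma 6 with $X=Q$, $g=\ell$ and $\tau=|\bar v|/2$.

If the value is $1$, some point meets $v$. Suppose the value is at most $\eta$. An index $i\in I$ with $d_i(y)\ge0$ satisfies $\ell_i(y)-\bar v\ge|\bar v|/2$. By property 3 and Chebyshev's inequality, at least a fraction $\varepsilon'(1-4D_0^2\eta/\bar v^2)$ of all margins are negative. This exceeds $\varepsilon$ for small $\eta$. ∎

## 5. Proof of Theorem 4

**Part (a).** Let $w\in W$. Suppose $w^0=(\theta/\varepsilon)\mathbf 1\in W$. For small $t>0$, the point $w^t=(1-t)w^0+tw\in W$ has positive entries. Hence
$$\theta\le R(w^t)=C(w^t)=(1-t)\theta+tC(w),$$
so $C(w)\ge\theta$.

In the permutation invariant case, average $w$ over all permutations of its $\varepsilon N$ smallest coordinates. The result $w'$ lies in $W$ and has $R(w')=C(w)^+$. Since $\theta>0$, again $C(w)\ge\theta$. ∎

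The integrality assumption is needed here. For $N=2$, $\varepsilon=3/4$ and $\theta=1$, the rule $\{w_1+w_2\ge4\}$ is safe. It contains $(-1,5)$, where $C=3/4$.

Part (b) combines a separation argument, in the spirit of [1, Proposition 3], with concentration.

**Lemma 8.** Let the entries of $a\in\mathbb R^k$ lie in an interval of length $D>0$, and let $t>0$. Let $A$ be a set of permutations of $\{1,\dots,k\}$, and put $P=\operatorname{conv}\{(a_{\sigma(i)})_i:\sigma\in A\}$. Suppose that
$$\textstyle\sum_iw_i^+\ge\big(\sum_ia_i\big)^++t\qquad\text{for all }w\in P.$$
Then $|A|/k!\le\exp(-2t^2/(kD^2))$.

*Proof.* Assume $A\neq\emptyset$. We have $\sum_iw_i^+=\max_{\kappa\in[0,1]^k}\kappa^\top w$. By the minimax theorem, a single $\kappa\in[0,1]^k$ satisfies $\kappa^\top w\ge(\sum_ia_i)^++t$ on all of $P$.

Let $\sigma$ be a uniformly random permutation, and put $Y=\sum_i\kappa_ia_{\sigma(i)}$. Then
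$$\mathbb EY=\big(\operatorname{avg}_i\kappa_i\big)\textstyle\sum_ia_i\le\big(\sum_ia_i\big)^+.$$
So $\sigma\in A$ implies $Y-\mathbb EY\ge t$.

Reveal $\sigma(1),\sigma(2),\dots$ in order. Fix $j<k$ and the first $j-1$ values. The conditional expectation of $Y$ given $\sigma(j)$ is a constant plus $(\kappa_j-\operatorname{avg}_{i>j}\kappa_i)\,a_{\sigma(j)}$. The last value reveals nothing new. Thus, given the past, each martingale increment lies in an interval of length at most $D$. The Azuma–Hoeffding inequality gives the claim. ∎

**Part (b).** Sort $v$ and let $a=(v_1,\dots,v_k)$, so that $\sum_ia_i=NC(v)$. Condition a random permutation on the positions it gives to $v_{k+1},\dots,v_N$, and let $I$ be the set of remaining positions. The $k!$ arrangements of $a$ on $I$ are equally likely, and it suffices to prove both bounds conditionally. By (2),
$$\textstyle\sum_{i\in I}w_i^+\ge\theta N=\big(\sum_ia_i\big)^++\gamma N\qquad\text{for all }w\in W.\tag{5}$$

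Apply Lemma 8 with $t=\gamma N$ to the arrangements that lie in one convex subset of $W$. They form a fraction at most $e^{-2\Phi}$. A union bound proves the first claim.

For the second claim we extend the parity argument of Lubin, Vielma and Zadik [16] using Maurey's sampling method. Put $q=\lceil(\varepsilon D/\gamma)^2\rceil$. Choose a witness $(y,z)$ for each arrangement in $W$, and group the arrangements by $z\bmod q$. There are at most $q^r$ classes. The average of any $q$ members of one class, with repetitions allowed, lies in $W$, because the average of their vectors $z$ is integral.

Let $w$ be a convex combination of the members of one class. Let $w'\in W$ be the average of $q$ independent draws with these convex weights. Each coordinate in $I$ of a draw lies in an interval of length $D$, so
$$\mathbb E\sum_{i\in I}|w_i'-w_i|\le\frac{kD}{2\sqrt q}\le\frac{\gamma N}2 .$$
Applying (5) to $w'$ gives $\sum_{i\in I}w_i^+\ge(\sum_ia_i)^++\gamma N/2$. By Lemma 8 with $t=\gamma N/2$, each class contains at most a fraction $e^{-\Phi/2}$ of the arrangements. Sum over the classes. ∎

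## 6. Proof of Theorem 5

**Part (a).** We enumerate a net in a low-dimensional subspace, a technique familiar from learning halfspaces with a margin [17]. If $V=0$, all margins are equal and $\mathcal K=\{\mathbf 1\}$ works. So assume $V>0$.

Translate the samples so that $\bar\xi=0$, and adjust $a_0$ accordingly. Choose orthonormal coordinates in which the empirical covariance matrix is diagonal, with entries $\sigma_j^2$. Then $\sum_j\sigma_j^2=V$. Let
$$J=\{j:\sigma_j^2>V/(2s)\},$$
so that $|J|\le2s$.

Let $\mathcal N$ be the set of vectors $m/\sqrt{2s}$, where $m$ is integral, supported on $J$, and satisfies $\|m\|_2^2\le2s$. Since $\sum_{i\in\mathbb Z}2^{-i^2}<5/2$,
$$|\mathcal N|\le\sum_{m\in\mathbb Z^J}2^{2s-\|m\|_2^2}\le2^{2s}(5/2)^{2s}=25^s .$$

Let $\mathcal K$ consist of the indicator vectors of the sets $\{i:\hat u^\top\xi_i+t>0\}$, for $\hat u\in\mathcal N$ and $t\in\mathbb R$. Each $\hat u$ contributes at most $N+1$ vectors, which are found by sorting. Large $t$ gives $\kappa=\mathbf 1$.

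Fix $x\in X$ and write $d_i(x)=u^\top\xi_i+t$ with $\|u\|_2=1$. For $j\in J$, round $u_j$ toward zero to a multiple of $1/\sqrt{2s}$. Set the other coordinates to zero. The resulting vector $\hat u$ lies in $\mathcal N$. With $\hat d_i=\hat u^\top\xi_i+t$,
$$\frac1N\sum_i(d_i-\hat d_i)^2=\sum_j\sigma_j^2(u_j-\hat u_j)^2\le\frac V{2s}+\frac V{2s}=\frac{\delta^2}{\varepsilon}.$$
The two terms bound the contributions of $j\in J$ and $j\notin J$, respectively.

Let $\kappa\in\mathcal K$ be the indicator of $\{i:\hat d_i>0\}$. Checking signs gives $0\le d_i^+-\kappa_id_i\le|d_i-\hat d_i|$. By (3),
$$C(\kappa\circ d(x))\ge R(d(x))-\delta .$$
This proves the first inclusion. The second holds because $\kappa\circ d\le d^+$ for every $\kappa\in[0,1]^N$.

**Part (b).** Take an even $k$ such that $N=k/\varepsilon$ is an integer. Work in $\mathbb R^{k+1}$ with coordinates $0,\dots,k$. Let $\xi_i=\sqrt k\,e_i$ for $i\le k$, and let $\xi_i=e_0$ for $i>k$. Then
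$$V=\tfrac1N\textstyle\sum_i\|\xi_i-e_0\|_2^2-\|\bar\xi-e_0\|_2^2=\varepsilon(k+1)-2\varepsilon^2 .$$
With $\theta=\delta=\varepsilon/6$, this gives $s=36(k+1-2\varepsilon)\le72k$.

Let $X=[-1,1]^k$, $a(x)=(1,x/\sqrt k)$ and $a_0=0$. Then $d(x)=(x,1,\dots,1)/\|a(x)\|_2$, and
$$R(d(x))=\frac{\sum_ix_i^+}{N\|a(x)\|_2},\qquad1\le\|a(x)\|_2\le\sqrt2 .$$

Every $x\in\{\pm1\}^k$ with $\sum_ix_i=0$ has $R(d(x))=\varepsilon/(2\sqrt2)>\varepsilon/3$. So all these balanced sign vectors lie in $F(\theta+\delta)$.

Every $x\in F(\theta)$ satisfies $\sum_ix_i^+\ge k/6$. By Lemma 8 with $D=2$ and $t=k/6$, a convex subset of $F(\theta)$ contains at most a fraction $e^{-k/72}$ of the balanced sign vectors. Covering all of them therefore takes at least $e^{k/72}\ge e^{s/5184}$ convex sets. ∎
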